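\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TPQ}{TP_{\Q}}
\newcommand{\TTP}{\mathbb{TP}}
\newcommand{\X}{\mathcal{X}^\infty}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tI}{\tilde{I}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{stass}{STANDING ASSUMPTION}

\begin{document}

\title[Excision in characteristic $p$]{Excision in periodic cyclic homology in characteristic $p$: the Frobenius tower}
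\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the theorems of Goodwillie and of Cuntz and Quillen hold for rational topological
periodic cyclic homology of $\F_p$-algebras once Frobenius is inverted. For odd $p$ the resulting
theory is computed by the $X$-complex of the $p$-adic tubes in a free resolution, and on projective
schemes it is rigid cohomology.
\end{abstract}

\maketitle

\section{Introduction}
Periodic cyclic homology $HP$ is the homotopy limit of the tower formed by cyclic homology and the
periodicity operator $S$. In characteristic zero it is governed by three theorems. Goodwillie's
theorem (\cite{goo}) says that $HP$ does not see nilpotent ideals. The excision theorem of Cuntz and
Quillen (\cite{cq}) says that every extension of algebras
\begin{equation}\label{ext}
0\to I\to A\to A/I\to 0
\end{equation}
gives six-term exact sequences in bivariant periodic cyclic cohomology. The third theorem
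(\cite{cq2}) says that if $A=R/I$ with $R$ quasi-free, then $HP(A)$ is computed by the $X$-complexes of the
algebras $R/I^m$. Corti\~nas and Valqui (\cite{cv}) extended excision to algebras and pro-algebras in
$\Q$-linear tensor categories. They need rational coefficients only for Goodwillie's theorem, whose
proof divides by the weight in a graded algebra.

For an algebra $A$ over a field of characteristic $p$ there are two candidates for a replacement of $HP$.
The first is rational topological periodic cyclic homology $\TPQ(A)=TP(A)[1/p]$, introduced by
Hesselholt (\cite{hes}). It carries a Frobenius operator $\Phi$. However it is not invariant under
nilpotent extensions (\cite{hor}), and it does not satisfy excision (see \ref{axes}). The second
candidate comes from \cite{ccmt}, \cite{cmm} and \cite{mm}. One presents $A$ as a quotient of a free
algebra in characteristic zero, forms the tube algebras of the kernel, completes them and takes their
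$X$-complex. No Frobenius operator is visible in this construction, because a noncommutative algebra has no
Frobenius endomorphism.

Here we show that all three theorems hold in characteristic $p$ if the tower of $S$ is replaced by
the tower of $\Phi$, and that this tower links the two candidates. Put
$$
\X A:=\{\cdots\overset{\Phi}\longrightarrow\TPQ(A)\overset{\Phi}\longrightarrow\TPQ(A)\},
\qquad \TTP(A):=\holim\X A.
$$
Our version of Goodwillie's theorem (Thm.~\ref{goodw}) is that for an ideal $I$ of an $\F_p$-algebra,
$$
I^N=0,\quad p^r\ge 2N\qquad\Longrightarrow\qquad \Phi^r=0\ \text{ on }\ \TPQ(A,I).
$$
For an arbitrary extension \eqref{ext} we show that the obstruction to excision in $\TPQ$ is
annihilated by $\Phi^2$, and already by $\Phi$ if $p\ge5$ (Thm.~\ref{exc}). Hence the bivariant theory
defined by $\X$ satisfies excision in both variables, for algebras and for pro-algebras, with no
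splitting hypothesis (Cor.~\ref{six}). Next we show that if $A=R/I$ with $R$ quasi-free or smooth
commutative, then there is an equivalence of pro-objects
\begin{equation}\label{inf}
\X A\simeq\{\TPQ(R/I^m)\}_m
\end{equation}
(Thm.~\ref{tower}). Thus iterating Frobenius has the same effect as passing to the infinitesimal
neighbourhoods of $A$. It follows that $\TTP$ is the universal nil-invariant functor with a map to
$\TPQ$ (Cor.~\ref{univ}).

Finally let $p$ be odd and $k$ a perfect field. Write a $k$-algebra as $A=\tR/\tI$, where $\tR$ is a free algebra
over the Witt vectors of $k$, and let $U_m=\sum_jp^{-j}\tI^{mj}$ be the tube algebras. We prove that
\begin{equation}\label{xform}
\TTP(A)\simeq\holim_m X(U_m)^\wedge_p[1/p]
\end{equation}
(Thm.~\ref{xthm}). In particular the homology of this explicit complex carries a natural Frobenius
automorphism, for every $k$-algebra $A$. For a projective $k$-scheme, however singular, $\TTP$ is
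rigid cohomology made periodic (Thm.~\ref{rigid}). So the even and odd parts of rigid cohomology depend only on
the category of perfect complexes.

The idea behind the proofs is the following. Moving a class to filtration $w$ requires
division by $1,2,\dots,w-1$, which costs at most $w/(p-1)$ factors of $p$. But filtration $w$ is highly
connective, and this makes Frobenius divisible there by a power of $p$ which grows linearly in $w$.
For a suitable power of $\Phi$ the gain exceeds the cost.

In the commutative case the passage from crystalline to convergent cohomology by means of Frobenius is
Dwork's trick, as used in \cite{bo} and \cite{ogus}. It rests on the $p$-th power map of the ring, which is
not available to us. The fixed points of $\Phi$, that is $TC[1/p]$, were already known to be nil-invariant
and excisive on $\F_p$-algebras (\cite{gh}, \cite{lt}; see also \cite{ammn}). We use the filtered
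cyclotomic spectra of \cite{ammn}, and we deduce excision from Goodwillie's theorem by the method of
Land and Tamme (\cite{lt}). The Tate diagonal argument in section \ref{secqf} is a filtered form of arguments of
Kaledin and Mathew (\cite{kal}, \cite{mat}), and \eqref{xform} uses the comparison theorem of Petrov
and Vologodsky (\cite{pv}). Other excisive modifications of Hochschild and cyclic homology, related to Du Bois
cohomology, are constructed in \cite{kon}.

We remark that the completion in \eqref{xform} is the $p$-adic one, whereas \cite{cmm} and \cite{mm} use
dagger completions. Accordingly $\TTP$ is the analogue of convergent cohomology. It is not
invariant under polynomial homotopies, and we make no claim about the dagger theories.

\bigskip

The rest of this paper is organized as follows. In section \ref{secfrob} we define the Frobenius tower
and prove two lemmas on filtered algebras and on divisibility. Goodwillie's theorem is proved in section
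\ref{secgoo} and excision in section \ref{secexc}. Section \ref{secqf} is devoted to the proof of
\eqref{inf}. In section \ref{sectube} we prove \eqref{xform} and the comparison with rigid cohomology;
this is the only section whose theorems require $p$ to be odd.

\section{Frobenius}\label{secfrob}

\subsection{Conventions}\label{conv}
We fix a prime $p$, and write $v_p$ for the $p$-adic valuation and $\T$ for the circle group. Algebras are
unital unless otherwise stated. A {\it connective algebra} is a connective $E_1$-algebra over $\F_p$.
Tensor products, Hochschild homology, completions and quotients such as $Z/p$ are derived. A spectrum
is {\it $m$-connective} if $\pi_i=0$ for $i<m$.

The homotopy groups of a $p$-complete spectrum are derived $p$-complete. The class of derived
$p$-complete groups is closed under kernels and cokernels. If $M$ belongs to it then
$\hom(\Z[1/p],M)=0$, and $M=pM$ implies $M=0$.

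By a {\it module} we understand a bounded below $THH(\F_p)$-module $X$ in spectra with $\T$-action. Put
$TC^-(X)=X^{h\T}$ and $TP(X)=X^{t\T}$. Both spectra are $p$-complete, and
$TP(X)\simeq(X^{tC_p})^{h\T}$. We recall from \cite[IV.4]{ns} that
$$
TC^-_*(\F_p)=\Z_p[u,v]/(uv-p),\qquad TP_*(\F_p)=\Z_p[v^{\pm1}],
$$
where $|u|=2$ and $|v|=-2$. The canonical map and the cyclotomic Frobenius satisfy
$$
\can(v)=v,\qquad \varphi(v)=\epsilon pv,\qquad\varphi(u)=\epsilon^{-1}v^{-1}
$$
for a unit $\epsilon\in\Z_p$. We have $THH(\F_p)/u=\F_p$, and there is an equivariant ring map
$\Z\to THH(\F_p)$. For every module, $TC^-(X)/v=X$ and $TP(X)=TC^-(X)[v^{-1}]$. As $uv=p$, the map
$\can:TC^-(X)\to TP(X)$ becomes an equivalence upon inverting $p$. Its fibre is $\Sigma X_{h\T}$, so
\begin{equation}\label{caniso}
\can:TC^-_j(X)\overset{\cong}\longrightarrow TP_j(X)\qquad\text{if $X$ is $m$-connective and $j\le m$.}
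\end{equation}

\subsection{The Frobenius tower}
Let $X,X'$ be modules and $X\to X'^{tC_p}$ an equivariant map which is linear over the Frobenius of
$THH(\F_p)$. It induces $\varphi:TC^-(X)\to TP(X')$. Write $\TPQ=TP[1/p]$ and put
$$
\Phi:=\varphi\circ\can^{-1}:\TPQ(X)\to\TPQ(X').
$$
If $X$ is $m$-connective and $n+2s\le m$, then by \eqref{caniso} there is a {\it divided Frobenius}
$$
\Phi_s:=\epsilon^sv^s\circ\varphi\circ\can^{-1}\circ v^{-s}:TP_n(X)\to TP_n(X').
$$
It is natural, and the formula for $\varphi(v)$ gives
\begin{equation}\label{divfrob}
\Phi_s=p\,\Phi_{s+1}\quad\text{whenever both are defined},\qquad \Phi=p^s\Phi_s\quad\text{rationally.}
\end{equation}

Taking $X=X'=THH(A)$, we obtain an endomorphism $\Phi$ of $\TPQ(A)$ for each connective algebra $A$. The same applies to
quasi-compact separated $\F_p$-schemes. The ring spectrum $\Lambda=\TPQ(\F_p)$ has homotopy $\Q_p[v^{\pm1}]$, which is a
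graded field. Thus a map of $\Lambda$-modules is null as soon as it is zero on homotopy groups. The map
$\Phi$ is semilinear with respect to an automorphism $\Phi_\Lambda$ of $\Lambda$.

\begin{defi}
The {\it Frobenius tower} $\X A$ is the pro-$\Lambda$-module whose $r$-th term is $\TPQ(A)$, with $\Lambda$
acting through $\Phi_\Lambda^{-r}$, and whose transition maps are $\Phi$. Its homotopy limit is
$\TTP(A)$. For a nonunital algebra $I$ with unitalization $I^+$ we put $\X I=\fib(\X I^+\to\X\F_p)$. For a
pro-algebra $A=\{A_n\}_n$ we let $\X A$ be the limit of the $\X A_n$ in pro-$\Lambda$-modules. The {\it
bivariant groups} are
$$
\TTP^n(A,B):=\pi_0\Map(\X A,\X B[n])\qquad(n\in\Z/2).
$$
\end{defi}

Note that $\Phi$ acts invertibly on $\TTP(A)$.

\subsection{Filtered algebras}\label{filt}
A {\it filtered object} $Z$ is a sequence of maps $\tau:Z^{w+1}\to Z^w$ ($w\in\Z$). We write
$\gr^wZ=Z^w/Z^{w+1}$ and $Z(c)^w=Z^{w+c}$. Filtered objects are tensored by Day convolution. A {\it
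filtered algebra} is an algebra $A^\bullet$ in filtered connective $\F_p$-modules such that
$\tau:A^{w+1}\to A^w$ is an equivalence for $w<0$. Its cyclic bar construction is a filtered module $X^\bullet$ with
$$
X^0=THH(A^0),\qquad \bigoplus_w\gr^wX=THH(\gr A),\qquad X^0/X^1=THH(\gr^0A).
$$
The Tate diagonal gives Frobenius maps
$$
X^w\to (X^{pw})^{tC_p},
$$
which are compatible with $\tau$ and with the cyclotomic structures of $X^0$ and $X^0/X^1$. For these facts see
\cite[\S3 and Appendix A]{ammn}.

\begin{lem}\label{weight}
Let $X^\bullet$ be the $THH$ of a filtered algebra and $w\ge1$. Then $TP_*(\gr^wX)$ is annihilated by $w$.
If $s\ge0$ and $n\le 2s$, then $TC^-_n(\gr^wX)$ is annihilated by $p^sw$.
\end{lem}
\begin{proof}
Put $G=\gr A$. The homomorphism $G\to G[t]$ which multiplies $G_j$ by $t^j$ is a section of
evaluation at $t=1$. We have $THH(G[t])=THH(G)\otimes THH(\mathbb{S}[t])$, and the part of $t$-degree $w$
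of the second factor is $(\T/C_w)_+$. Hence the module $\gr^wX$ is a retract of
$THH(G)\otimes(\T/C_w)_+$. The Tate spectrum of the latter is $\Sigma THH(G)^{tC_w}$. This is a module over
$\Z^{tC_w}$, and $\pi_0\Z^{tC_w}=\Z/w$. The first assertion follows. By \eqref{caniso} it implies that $wv^s$
annihilates $TC^-_n(\gr^wX)$, and we multiply by $u^s$.
\end{proof}

\subsection{Divisibility}
An element of a derived $p$-complete group may be infinitely divisible modulo torsion without being
torsion. We shall therefore need the following exact form of the comparison between gain and cost.

\begin{lem}\label{div}
Let $\cdots\to A_2\overset\tau\to A_1$ be a tower of abelian groups, $M$ a derived $p$-complete group and
$f_w:A_w\to M$ homomorphisms. Let $e_w,a_w\ge0$ be integers such that
$$
p^{e_w}A_w\subset\tau A_{w+1},\qquad f_w\tau=p^{a_w}f_{w+1}\qquad(w\ge1).
$$
If $D_w:=\sum_{j<w}a_j-\sum_{j\le w}e_j$ tends to $+\infty$, then $f_1$ is annihilated by a power of $p$.
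\end{lem}
\begin{proof}
Choose $t$ such that $t+D_w\ge0$ for all $w$. Next choose an unbounded nondecreasing sequence of integers
$g_w\le t+D_w$ with $g_1=0$. Put $t_w=t+D_w+e_w-g_w$; then $t_1=t$ and $t_w\ge e_w$. Given $x_1\in A_1$,
pick $x_{w+1}$ recursively with $\tau x_{w+1}=p^{e_w}x_w$, and set $y_w=p^{t_w}f_w(x_w)$. We have
$$
y_w=p^{t_w-e_w}f_w(\tau x_{w+1})=p^{t_w-e_w+a_w}f_{w+1}(x_{w+1})=p^{g_{w+1}-g_w}y_{w+1}.
$$
Hence $p^{-g_w}\mapsto y_w$ defines a homomorphism $\Z[1/p]\to M$. It must vanish, so
$p^tf_1(x_1)=y_1=0$.
\end{proof}

\section{Goodwillie's theorem}\label{secgoo}

\begin{prop}\label{nilp}
Let $X^\bullet$ be the $THH$ of a filtered algebra. Assume there are constants $\alpha>0$ and $\beta$
such that $X^w$ is $(\alpha w-\beta)$-connective for all $w\ge1$. If $\alpha(p^r-1)>2$, then $\Phi^r=0$ on
$\TPQ(X^1)$.
\end{prop}
\begin{proof}
Fix $n$ and put $s(w)=\lfloor(\alpha w-\beta-n)/2\rfloor$. Then the divided Frobenius
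$\Phi_{s(w)}:TP_n(X^w)\to TP_n(X^{pw})$ is defined. Let $f_w$ be the composite
$$
TP_n(X^w)\xrightarrow{\ \Phi_{s(p^{r-1}w)}\cdots\Phi_{s(pw)}\Phi_{s(w)}\ }TP_n(X^{p^rw})\longrightarrow TP_n(X^1).
$$
Consider the nondecreasing function
$$
S(w)=\sum_{i=0}^{r-1}s(p^iw)=\frac{\alpha(p^r-1)}{2(p-1)}\,w+O(1).
$$
By naturality and \eqref{divfrob}, we have $f_w\tau=p^{S(w+1)-S(w)}f_{w+1}$, and $\Phi^r=p^{S(1)}f_1$ rationally.
The cokernel of $\tau:TP_n(X^{w+1})\to TP_n(X^w)$ embeds in $TP_n(\gr^wX)$. By \ref{weight} it is annihilated by
$p^{v_p(w)}$. Since
$$
\sum_{j\le w}v_p(j)=v_p(w!)\le \frac{w}{p-1}
$$
and $\alpha(p^r-1)>2$, the hypothesis of \ref{div} is satisfied. Therefore $f_1$ is rationally zero.
\end{proof}

\begin{thm}\label{goodw}
\item{i)} Let $I$ be an ideal of an $\F_p$-algebra $A$ such that $I^N=0$. If $p^r\ge 2N$, then $\Phi^r$
vanishes on the fibre of $\TPQ(A)\to\TPQ(A/I)$.
\item{ii)} Let $A$ be a connective algebra. If $p^r\ge4$, then $\Phi^r$ vanishes on the fibre of
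$\TPQ(A)\to\TPQ(\pi_0A)$.

In particular $\X A\to\X(A/I)$ and $\X A\to\X(\pi_0A)$ are equivalences.
\end{thm}
\begin{proof}
In i) we may assume $N\ge2$. Filter $A$ by the powers of $I$; the fibre in question is $\TPQ(X^1)$. The
filtered object $A^{\otimes n+1}$ vanishes in filtrations greater than $(n+1)(N-1)$. Hence the simplicial
object which defines $X^w$ is zero in dimensions $n<w/(N-1)-1$. Thus \ref{nilp} applies with
$\alpha=1/(N-1)$.

In ii) use the filtration $A^w=\tau_{\ge w}A$. The $w$-th term of each of its tensor powers is
$w$-connective, whence so is $X^w$. Thus \ref{nilp} applies with $\alpha=1$.
\end{proof}

\section{Cuntz-Quillen theorem}\label{secexc}

\begin{thm}\label{exc}
Put $r=1$ if $p\ge5$ and $r=2$ otherwise. Let
$$
\begin{CD}A@>>>B\\@VVV@VVV\\A'@>>>B'\end{CD}
$$
be a pullback square of connective algebras such that $\pi_0B\to\pi_0B'$ is onto. Then the total fibre
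of the square obtained by applying $\TPQ$ is annihilated by $\Phi^{2r}$. If $B'$ is discrete, it is
annihilated by $\Phi^r$.
\end{thm}
\begin{proof}
By \cite[Main Theorem and Remark 1.18]{lt}, the maps from $A'$ and $B$ to $B'$ factor through an
$\F_p$-algebra $C$ with the following properties. The map of modules underlying $C\to B'$ is
$A'\otimes_AB\to B'$, and every localizing invariant of $\F_p$-linear categories sends the square
formed by $A,B,A',C$ to a pullback. We apply this to $THH$, viewed as a cyclotomic $THH(\F_p)$-module. It
follows that the total fibre, with its Frobenius, is a shift of the fibre of $\TPQ(C)\to\TPQ(B')$.

The common fibre $L$ of the vertical maps is connective, and so is $C$. The fibre of $C\to B'$ is the
suspension of the fibre of the multiplication $L\otimes_AB\to L$. This map has a section, so its fibre is
connective. Therefore $\pi_0C=\pi_0B'$. Now apply \ref{goodw} ii) to $C$ and, if $B'$ is not discrete, also to $B'$.
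\end{proof}

\begin{coro}\label{six}
Let $0\to I\to A\to A/I\to 0$ be an extension of possibly nonunital $\F_p$-algebras, or a tower of such
extensions. Then
$$
\X I\to\X A\to\X(A/I)
$$
is a cofibre sequence of pro-$\Lambda$-modules. Hence for every algebra or pro-algebra $B$ there are exact sequences
$$
\begin{CD}
\TTP^0(A/I,B)@>>>\TTP^0(A,B)@>>>\TTP^0(I,B)\\
@AAA@.@VVV\\
\TTP^1(I,B)@<<<\TTP^1(A,B)@<<<\TTP^1(A/I,B)
\end{CD}
$$
\smallskip
$$
\begin{CD}
\TTP^0(B,I)@>>>\TTP^0(B,A)@>>>\TTP^0(B,A/I)\\
@AAA@.@VVV\\
\TTP^1(B,A/I)@<<<\TTP^1(B,A)@<<<\TTP^1(B,I).
\end{CD}
$$
\end{coro}
\begin{proof}
Apply \ref{exc} to the square formed by $I^+$, $A^+$, $\F_p$ and $(A/I)^+$. It shows that the Frobenius tower of the
total fibre is zero as a pro-object. For a tower of extensions, pass to the limit.
\end{proof}

\begin{rem}\label{axes}
Excision fails before $\Phi$ is inverted. Consider the square which presents $\F_p[x,y]/(xy)$ as a pullback of
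$\F_p[x]$ and $\F_p[y]$ over $\F_p$. By the decomposition into cyclic words in \cite{axes}, its birelative $THH$ is
a shift of
$$
\bigoplus_{w\ge1}THH(\F_p)\otimes \bigl(S^{\mathbb{C}[C_w]}\wedge_{C_w}\T_+\bigr).
$$
So in every other degree its birelative $TP$-group is $\prod_w\Z_p/w$, which is not a torsion group.
\end{rem}

\section{Ideals of quasi-free algebras}\label{secqf}

\begin{stass}
In this section $k$ is a perfect field of characteristic $p$. The $k$-algebra $R$ is either quasi-free, which means
that the bimodule $\Omega^1R=\ker(R\otimes_kR\to R)$ is projective, or smooth and commutative. Bimodules
are taken over $k$.
\end{stass}

Let $J$ be an ideal of $R$, and give $R$ the $J$-adic filtration. We give a projective bimodule
$P$ the filtration $P^w=\sum_{a+b=w}J^aPJ^b$. Thus $P$ is a retract of a filtered bimodule
$R\otimes_kV\otimes_kR$, where the vector space $V$ is placed in filtration $0$. Let $d$ be $1$ in the
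quasi-free case and $\dim R$ in the commutative case.

\begin{lem}\label{resol}
There are a complex $P$ of projective bimodules, concentrated in degrees $0,\dots,d$, and an integer $c$,
such that $\tau^c:R(c)\to R$ factors through $P$ in the derived category of filtered bimodules.
\end{lem}
\begin{proof}
Let $P\to R$ be a projective resolution of length $d$, and $Q$ its filtered cone. It suffices to show that
$\tau^c:Q(c)\to Q$ is null for some $c$.

In the quasi-free case take $P=[\Omega^1R\to R\otimes_kR]$. The map $(R\otimes_kR)^w\to J^w$ is onto, and its
kernel $K^w$ is spanned by the forms $a\,db$ with $a\in J^i$ and $b\in J^{w-i}$. By the Leibniz rule,
$K^w\subset(\Omega^1R)^{w-1}$. Hence $\tau$ is zero on the discrete filtered bimodule
$Q[-1]=\{K^w/(\Omega^1R)^w\}_w$.

In the commutative case take the terms of $P$ finitely generated. Then $Q$ is a bounded complex of finitely
generated graded modules over the Rees algebra of $R\otimes_kR$, which is noetherian. It becomes
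acyclic when $\tau$ is inverted, so some power of $\tau$ is null on it.
\end{proof}

Let $X^\bullet$ be the filtered $THH$ of $R$. We put
$$
N^w=N_J^w:=\fib\bigl(\varphi:TC^-(X^w)\to TP(X^{pw})\bigr).
$$
This is a filtered $p$-complete $TC^-(\F_p)$-module, and $N^0$ does not depend on $J$. For an algebra $B$
we write $N(B)$ for the fibre of $\varphi:TC^-(B)\to TP(B)$. Thus $N(B)[1/p]$ is the fibre of $\Phi$.

\begin{lem}\label{segal}
There are an integer $n_0$, depending only on $p$ and $d$, and an integer $c_1\ge1$, such that
$$
\tau^{c_1}:\pi_n(N^{w+c_1}/p)\to\pi_n(N^w/p)
$$
is zero for all $n\ge n_0$ and all $w\in\Z$.
\end{lem}
\begin{proof}
As $p=uv$, the filtered spectrum $N/p$ is an extension of $N/v$ by a shift of $N/u$. It suffices to prove the
assertion for each of these. Let $P$ and $c$ be as in \ref{resol}.

\smallskip
{\it Reduction modulo $v$.} For a filtered bimodule $M$ consider the filtered spectra
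$$
Y(M)=THH(R;M),\qquad Y_p(M)=THH(R;M^{\otimes_Rp}).
$$
The second is the realization of a simplicial object whose $n$-simplices are
$(M\otimes R^{\otimes n})^{\otimes p}$, and $C_p$ acts by permuting the factors. The Tate diagonal, applied in each
dimension, gives a natural map $Y(M)^w\to (Y_p(M)^{pw})^{tC_p}$ (cf. \cite{kmn}). For $M=R$ it is the
Frobenius of \ref{filt}. Let $G^w(M)$ be its fibre. Then
$$
G^w(R)=N^w/v,\qquad G^w(M(c))=G^{w+c}(M).
$$
The functor $G^w$ is exact. Indeed a cofibre sequence of bimodules gives a filtration of $Y_p$ whose mixed
terms are induced from the trivial group, and the Tate construction kills those.

We claim that $G^w(M)$ has no homotopy in positive degrees if $M=R\otimes_kV\otimes_kR$. Put
$E=V\otimes_kR$, a vector space filtered by subspaces. Then
$$
Y(M)=THH(k;E),\qquad Y_p(M)=THH(k;E^{\otimes_kp}),
$$
and the map between them is the Tate diagonal for $k$ with coefficients in $E$. Suppose first that $E$ is
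one-dimensional and $E^j=0$ for $j$ large. Then $G^w$ is either zero or the fibre of
$THH(k)\to THH(k)^{tC_p}$. This map is a connective cover (\cite[IV.4]{ns}, \cite[\S6]{bms}), so the claim holds.

A general $E$ is a filtered colimit of finite sums of such lines. So it remains to see that both sides commute with these
colimits. This is clear for $Y$. On $Y_p^{tC_p}$ the element $u$ acts through $\can(u)=pv^{-1}$, which is
zero in $\pi_*THH(\F_p)^{tC_p}$. Hence $Y_p^{tC_p}$ is naturally a retract of
$(Y_p/u)^{tC_p}=(E^{\otimes_kp})^{tC_p}$. Tate cohomology of discrete $C_p$-modules commutes with filtered
colimits, and the claim is proved.

It follows that $G^w(P)$ has no homotopy in degrees greater than $d$. By \ref{resol}, the map
$\tau^c:N^{w+c}/v\to N^w/v$ factors through $G^w(P)$.

\smallskip
{\it Reduction modulo $u$.} Because $\varphi(u)$ is a unit, we have $N^w/u=(H^w)^{h\T}$. Here $H=X/u$ is
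the filtered Hochschild homology of $R$ over $\F_p$, or equivalently over the perfect field $k$. As $H^w$ is $\F_p$-linear,
$(H^w)^{hC_p}$ is the cofibre of multiplication by $pv=0$ on $(H^w)^{h\T}$. Thus
\begin{equation}\label{inj}
\pi_n(H^w)^{h\T}\to\pi_n(H^w)^{hC_p}\quad\text{is injective.}
\end{equation}
As a $C_p$-object, $H$ is $HH(R/k;R^{\otimes_Rp})$. By \ref{resol}, the map $\tau^{pc}:H(pc)\to H$ factors
$C_p$-equivariantly through $HH(R/k;P^{\otimes_Rp})$. The latter is concentrated in degrees at most $pd$, and so
are its homotopy fixed points. By \eqref{inj}, $\tau^{pc}$ is zero on $\pi_n(N/u)$ for $n>pd$.
\end{proof}

\begin{prop}\label{dwork}
For every ideal $J$ of $R$ there exists $l\ge1$ such that the map $N(R/J^l)[1/p]\to N(R/J)[1/p]$ is zero
on all homotopy groups.
\end{prop}
\begin{proof}
The groups in question are $2$-periodic, so it is enough to treat two consecutive degrees. Fix $n\ge n_0$. The integer $l$
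found below will work for both $n$ and $n+1$.

The filtration is constant for $w\le0$. Hence \ref{segal} gives $\pi_jN^0=p\,\pi_jN^0$, so that $\pi_jN^0=0$ for $j\ge n_0$. By
\ref{weight}, $TP(\gr^jX)=0$ if $j$ is prime to $p$. Therefore
\begin{equation}\label{grN}
\gr^wN=\fib\bigl(TC^-(\gr^wX)\to TP(\gr^{pw}X)\bigr)\qquad(w\ge0).
\end{equation}
In particular $\gr^0N=N(R/J)$, and $\pi_{n+1}N(R/J)\cong\pi_nN^1_J$, naturally in $J$. So we have to show that
$\pi_nN^1_{J^l}\to\pi_nN^1_J$ is rationally zero for a suitable $l$.

Choose $s\ge0$ with $2s\ge n+1$. By \eqref{grN} and \ref{weight}, for any ideal and any $w\ge1$ the group
$\pi_n\gr^wN$ is annihilated by $p^{e_w}$, where
\begin{equation}\label{cost}
e_w=s+1+2v_p(w),\qquad \sum_{j\le w}e_j\le(s+3)w.
\end{equation}

Next we divide a power of $\tau$ by $p$. Lemma \ref{segal} in degree $n$ shows that
$\tau^{c_1}\pi_nN_J^{w+c_1}\subset p\,\pi_nN_J^w$. In degree $n+1$ it shows that $\tau^{c_1}$ kills the elements of
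$\pi_nN_J^{w+c_1}$ which are annihilated by $p$. For $z\in\pi_nN_J^{w+2c_1}$ choose $z'$ with
$pz'=\tau^{c_1}z$, and put $\theta z=\tau^{c_1}z'$. This does not depend on the choice of $z'$. We obtain homomorphisms
$$
\theta:\pi_nN_J^{w+2c_1}\to\pi_nN_J^w,\qquad\text{with}\quad p\theta=\tau^{2c_1},\quad\theta\tau=\tau\theta.
$$

Put $b=s+4$ and $l=2c_1b$. The $J^l$-adic filtration is obtained from the $J$-adic one by the lax monoidal
functor $Z^\bullet\mapsto Z^{l\bullet}$. This gives maps $N^w_{J^l}\to N_J^{lw}$, under which $\tau$ corresponds to
$\tau^l$. For $w\ge1$ let $f_w$ be the composite
$$
\pi_nN^w_{J^l}\longrightarrow\pi_nN_J^{lw}\xrightarrow{\ \theta^{b(w-1)}\ }\pi_nN^l_J\longrightarrow\pi_nN^1_J.
$$
As $\tau^l=p^b\theta^b$, we have $f_w\tau=p^bf_{w+1}$. By \eqref{cost} and \ref{div}, $f_1$ is annihilated by a power
of $p$, as we had to prove.
\end{proof}

\begin{thm}\label{tower}
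Let $A=R/I$. Then $\Phi$ is an equivalence of the pro-object $\{\TPQ(R/I^m)\}_m$, and the natural maps
$$
\X A\longleftarrow\X\{R/I^m\}_m\longrightarrow\{\TPQ(R/I^m)\}_m
$$
are equivalences of pro-$\Lambda$-modules.
\end{thm}
\begin{proof}
By \ref{dwork} applied to each $J=I^m$, the fibre of $\Phi$ on $\{\TPQ(R/I^m)\}_m$ is zero as a pro-object. The
middle term is the limit of copies of $\{\TPQ(R/I^m)\}_m$ along $\Phi$, so the map on the right is an
equivalence. It is also the limit over $m$ of the $\X(R/I^m)$, so the map on the left is an equivalence by \ref{goodw}.
\end{proof}

Call a functor from $k$-algebras to spectra {\it nil-invariant} if it sends surjections with nilpotent kernel to
equivalences.

\begin{coro}\label{univ}
The functor $\TTP$ is nil-invariant, and the map $\TTP\to\TPQ$ is an equivalence on quasi-free algebras and on smooth
commutative algebras. For every nil-invariant functor $G$, the map
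$$
\Map(G,\TTP)\to\Map(G,\TPQ)
$$
is an equivalence.
\end{coro}
\begin{proof}
The first sentence follows from \ref{goodw} and from the case $I=0$ of \ref{tower}. For the second, let $TA$ be
the tensor algebra on the vector space $A$, and $JA$ the kernel of $TA\to A$. For a functor $E$ put
$E^\flat(A)=\holim_mE(TA/JA^m)$. There is a map $E^\flat\to E$ which is natural in $E$, and $G^\flat\to G$ is an equivalence. Let $Q$
be the fibre of $\TTP\to\TPQ$. By \ref{tower}, $Q^\flat=0$. The equivalence of mapping spectra
$\Map(G,Q)\to\Map(G^\flat,Q)$ factors through $\Map(G^\flat,Q^\flat)=0$. Hence $\Map(G,Q)=0$.
\end{proof}

\section{Tubes and the $X$-complex}\label{sectube}

\begin{stass}
In this section $p$ is odd, $k$ is a perfect field of characteristic $p$, and $W$ is its ring of Witt vectors. A hat denotes
$p$-completion.
\end{stass}

We shall use the theorem of Petrov and Vologodsky (\cite{pv}; see also \cite{dr}). It provides, for connective
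$W$-algebras $B$, a natural equivalence
\begin{equation}\label{pveq}
TP(B/p)\simeq\widehat{HP}(B/W).
\end{equation}
In particular $\widehat{HP}(B/W)[1/p]$ has a Frobenius operator. Since reduction modulo $p$ preserves pullbacks,
\ref{exc} shows that $\Phi^4$ annihilates the obstruction to excision in this theory, for arbitrary
extensions of $W$-algebras.

\subsection{Tube algebras}
Let $\tR$ be either a free associative $W$-algebra, or a smooth commutative $W$-algebra of relative dimension at most $d$.
Put $R=\tR/p$. Let $I$ be an ideal of $R$, $\tI\subset\tR$ its inverse image, and $A=R/I$. As in \cite{ccmt} and \cite{cmm},
the {\it tube algebras} are
$$
U_m=\sum_{j\ge0}p^{-j}\tI^{mj}\subset\tR[1/p]\qquad(m\ge1).
$$
They form a tower. Since $\tI^m\subset pU_m$, there are compatible maps $R/I^m\to U_m/p$.

With a $W$-algebra $\tR\subset B\subset\tR[1/p]$ we associate a bounded mixed complex $D(B)$. In the free case it
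is the $X$-complex
$$
X(B):\quad B\rightleftarrows\Omega^1B/[B,\Omega^1B],
$$
placed in degrees $0$ and $1$. It is a quotient of the Hochschild complex. In the commutative case $D_n(B)$ is $1/d!$ times the
image of $\Omega^n_{B/W}$ in $\Omega^n_{\tR[1/p]/W}$, and the two boundary maps are zero and the de Rham differential.
The formula $b_0\otimes\dots\otimes b_n\mapsto b_0\,db_1\cdots db_n/n!$ defines a map of mixed complexes
$HH(B/W)\to D(B)$. For a simplicial commutative $\tR$-algebra $B$ with $B[1/p]=\tR[1/p]$, we let $D(B)$ be the complex
associated with the image of $B$ in $\tR[1/p]$.

Write $\widehat D_\Q(B)$ for the $2$-periodic complex of $D(B)$, completed and with $p$ inverted. Using \eqref{pveq}, we obtain natural maps
\begin{equation}\label{kappa}
\kappa_m:\TPQ(R/I^m)\to\TPQ(U_m/p)\simeq\widehat{HP}(U_m/W)[1/p]\to\widehat D_\Q(U_m).
\end{equation}
We shall show that they form a pro-isomorphism on homotopy groups. First we need a lemma.

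\begin{lem}\label{small}
Let $O=W[\pi]$ with $\pi^e=p$, and let $B$ be a connective $O$-algebra with $\pi_iB=0$ for $i>h$. Let $P$ be a $B$-bimodule
with a finite filtration whose quotients are retracts of bimodules $B\otimes_OV\otimes_OB[i]$, with $V$ free over $O$ and
$0\le i\le d$. Assume that multiplication by $\pi^c$ on the bimodule $B$ factors through $P$, and that $e>pc$. Then
$\widehat{HC}{}^-_n(B/O)[1/p]=0$ for $n$ larger than a bound which depends only on $p$, $h$ and $d$.
\end{lem}
\begin{proof}
Put $H=HH(B/O)/p$. As in the proof of \ref{segal}, multiplication by $\pi^{pc}$ on $H$ factors $C_p$-equivariantly
through $HH(B/O;P^{\otimes_Bp})/p$. This complex is built from retracts of sums of copies of $B^{\otimes_Op}/p$, shifted by
at most $pd$. So it is bounded above in terms of $p,h,d$. By the argument for \eqref{inj}, $\pi^{pc}$ annihilates
$\pi_nH^{h\T}$ for $n$ large. This group contains $M/pM$, where $M=\widehat{HC}{}^-_n(B/O)$. Thus
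$$
\pi^{pc}M\subset pM=\pi^eM\subset\pi\cdot\pi^{pc}M.
$$
Hence $p$ acts surjectively on the derived $p$-complete group $\pi^{pc}M$, which is therefore zero.
\end{proof}

\begin{prop}\label{kap}
The maps \eqref{kappa} induce a pro-isomorphism on each homotopy group.
\end{prop}
\begin{proof}
We shall construct a tower of $W$-algebras $B_m$, where $m$ runs over the powers of an integer $e\ge2$, together with maps $B_m\to U_m$.
It will have the following properties.
\begin{itemize}
\item[a)] There is an equivalence of pro-algebras $\{R/I^m\}\simeq\{B_m/p\}$ compatible with the maps to $\{U_m/p\}$, and
$\{D(B_m)\}\to\{D(U_m)\}$ is an isomorphism of pro-objects.
\item[b)] Each homotopy group of the cone of $HH(B_m/W)\to D(B_m)$ is annihilated by a power of $p$.
\item[c)] For $O=W[\pi]$ with $\pi^e=p$, the map $B_{em}\otimes_WO\to B_m\otimes_WO$ factors through an $O$-algebra $B'$
which satisfies the hypotheses of \ref{small}, with $h$ and $d$ independent of $m$.
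\end{itemize}
This suffices. Indeed by a) we are reduced to showing that
\begin{equation}\label{hpd}
\widehat{HP}(B_m/W)[1/p]\to\widehat D_\Q(B_m)
\end{equation}
is a pro-isomorphism on homotopy groups. By periodicity we may work in large degrees. By b), the map $HH(B_m/W)\to D(B_m)$
induces an isomorphism on $\widehat{HC}_*[1/p]$. Consider the exact sequence
$$
\cdots\to\widehat{HC}{}^-_n\to\widehat{HP}_n\to\widehat{HC}_{n-2}\to\widehat{HC}{}^-_{n-1}\to\cdots.
$$
For $n$ large, the negative cyclic groups of $D(B_m)$ vanish, because this complex is bounded. Those of $B_m$ are rationally
pro-zero by c) and \ref{small}, since $O$ is finite and free over $W$. Hence \eqref{hpd} is a pro-isomorphism.

\smallskip
{\it The free case.} Let $\tR$ be free on a free $W$-module $V$. Take $B_m=U_m$ and $e=p+1$.

To prove a), filter the left $R$-module $E=R/I^m$ by the powers of $I$. Lift a basis adapted to this filtration to obtain a filtered
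free $W$-module $\tilde E$. Let $\mathcal{E}^i$ consist of the endomorphisms of $\tilde E$ which raise the filtration by at least $i$; thus
$\mathcal{E}^m=0$. Because $\tR$ is free, the action of $R$ on $E$ lifts to a homomorphism $\rho:\tR\to\mathcal{E}^0$. We have
$\rho(\tI)\subset\mathcal{E}^1+p\mathcal{E}^0$, whence $\rho(\tI^n)\subset p^{n-m+1}\mathcal{E}^0$ for $n\ge m$. So $\rho$ extends to $U_{m+1}$, and it maps
$p^{-j}\tI^{(m+1)j}$ into $p\mathcal{E}^0$ for $j\ge1$. Reducing modulo $p$ gives a homomorphism
$$
U_{m+1}/p\to R/I^m\subset\End_k(E)
$$
which extends the projection of $R$. The composite $U_{2m}/p\to R/I^m\to U_m/p$ is the transition map, as both maps
kill $p^{-j}\tI^{2mj}$ for $j\ge1$. This proves a).

The map of bimodules $U_m\otimes V\otimes U_m\to\Omega^1U_m$ becomes bijective when $p$ is inverted, so it is injective. Its cokernel is
generated by the forms $d(f/p)$ with $f\in\tI^m$, and hence it is annihilated by $p$. Therefore $HH_n(U_m/W)$ is annihilated by $p$ for
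$n\ge2$. As $HH(U_m/W)\to X(U_m)$ is an isomorphism on $H_0$ and $H_1$, we get b).

For c) put $B'=\sum_j\pi^{-j}\tI^{mj}O$. Then $U_{em}\otimes O\subset B'\subset U_m\otimes O$, because $\pi^e=p$ and
$\tI^m\subset pU_m$. Let $P=[B'\otimes V\otimes B'\to B'\otimes_OB']$. By the argument just given, the cone of $P\to B'$ is a
shift of a discrete bimodule annihilated by $\pi$. So the hypotheses of \ref{small} hold with $c=d=1$ and $h=0$.

\smallskip
{\it The commutative case.} Choose $f_1,\dots,f_h\in\tR$ lifting generators of $I$, and choose $e>ph$. Make $\tR$ an algebra over
$W[z]=W[z_1,\dots,z_h]$ through $z_i\mapsto f_i$. Form the derived tensor products
$$
B_m=\tR\otimes_{W[z]}W[z,y]/(py_i-z_i^m),\qquad B'=\tR\otimes_{W[z]}O[z,y']/(\pi y'_i-z_i^m).
$$
Their homotopy groups vanish in degrees greater than $h$. The transition map $B_{em}\to B_m$ sends $y_i$ to $p^{e-1}y_i^e$, and $B_m\to U_m$ sends
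$y_i$ to $f_i^m/p$.

Put $K_m=R\otimes_{k[z]}k[z]/(z_i^m)$. Then $B_m/p=K_m[y]$, and the transition maps kill $y$. So $\{K_m\}\to\{B_m/p\}$ is an
equivalence of pro-algebras. Since $R$ is noetherian, the Koszul homology groups $\{\pi_nK_m\}$ are pro-zero for $n>0$, and
$\{\pi_0K_m\}\cong\{R/I^m\}$. Each of the finitely many Postnikov stages of $K_m$ is functorially a square-zero extension of the previous one, so
$\{K_m\}\to\{R/I^m\}$ is an equivalence of pro-algebras too. The image of $B_m$ in $\tR[1/p]$ is $\tR[f_i^m/p]$. It lies in $U_m$,
and it contains $U_{m'}$ for $m'$ large. This proves a).

The groups $HH_n(B_m/W)$ and $D_n(B_m)$ are finitely generated over the noetherian ring $\pi_0B_m$. They agree after inverting $p$, by the
Hochschild--Kostant--Rosenberg theorem. This proves b).

The factorization required in c) is given by $y_i\mapsto {y'_i}^e$ and $y_i'\mapsto\pi^{e-1}y_i$. Put $\tR_O=\tR\otimes_WO$ and
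$P=B'\otimes_{\tR_O}B'$. A projective bimodule resolution of $\tR_O$ of length $d$ gives $P$ a filtration as in \ref{small}. Now $B'$
is a tensor product over $\tR_O$ of $h$ algebras, each of which is a base change of
$$
O[x]\to O[y'],\qquad x\mapsto\pi y'.
$$
We have $O[y']\otimes_{O[x]}O[y']=O[y',y'']/(\pi(y'-y''))$. So $1\mapsto\pi$ defines a map of modules over this ring from
$O[y']$ to the ring itself, and this map lifts multiplication by $\pi$. Taking base changes and tensor products, we see that multiplication by $\pi^h$ on $B'$ factors
through $P$. Thus the hypotheses of \ref{small} hold with $c=h$.
\end{proof}

\subsection{The comparison theorems}

\begin{thm}\label{xthm}
Let $A$ be any $k$-algebra, and write $A=\tR/\tI$ with $\tR$ a free $W$-algebra. There is an equivalence
$$
\TTP(A)\simeq\holim_m\widehat X(U_m)[1/p],
$$
natural in the pair $(\tR,\tI)$. Consequently the homology of the right hand side depends only on $A$, is Morita invariant, satisfies
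excision, and carries a natural Frobenius automorphism.
\end{thm}
\begin{proof}
By \ref{tower} and \ref{kap}, the maps
\begin{equation}\label{zigzag}
\TTP(A)\longleftarrow\holim_m\TTP(R/I^m)\longrightarrow\holim_m\TPQ(R/I^m)\overset{\kappa}\longrightarrow\holim_m\widehat D_\Q(U_m)
\end{equation}
are equivalences. The remaining assertions hold for $\TTP$, by the Morita invariance of $THH$, by \ref{six} and by construction.
\end{proof}

\begin{thm}\label{rigid}
Let $\mathcal{P}$ be a smooth separated $W$-scheme of finite type, and $Z$ a closed subscheme of its special fibre. Let $]Z[$ be the tube of $Z$ in
the generic fibre of the formal completion of $\mathcal{P}$. Then
$$
\pi_n\TTP(Z)\cong\bigoplus_{j\in\Z}H^{n+2j}_{dR}(\,]Z[\,).
$$
In particular, for every projective $k$-scheme $Z$,
$$
\pi_n\TTP(Z)\cong\bigoplus_{j\in\Z}H^{n+2j}_{\mathrm{rig}}(Z/W[1/p]).
$$
\end{thm}
\begin{proof}
Let $\Spec\tR$ be an affine open subscheme of $\mathcal{P}$, and let $\Spec R/I$ be its intersection with $Z$. By \ref{tower} and \ref{kap}, the maps
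\eqref{zigzag} are equivalences. They are natural for inclusions of affine open subschemes. The algebra $\widehat U_m[1/p]$ is the affinoid
algebra of the part of the tube where $|f|\le|p|^{1/m}$ for all $f\in\tI$, and $\widehat D_\Q(U_m)$ is its de Rham complex made periodic. These
affinoids form an admissible exhaustion of the tube of $\Spec R/I$. Hence the last term of \eqref{zigzag} computes the periodic de Rham cohomology of
that tube.

Now take the homotopy limit over the intersections of a finite affine cover of $\mathcal{P}$. Since $TP$ satisfies Zariski descent and this
limit is finite, $\TPQ$ and $\TTP$ satisfy descent for the cover. This gives the first isomorphism. If $Z$ is projective, take $\mathcal{P}$ to be a projective
space. Then the de Rham cohomology of $]Z[$ is rigid cohomology, by the definition of the latter (\cite{ber}).
\end{proof}

\begin{coro}
If two projective $k$-schemes have equivalent $k$-linear dg categories of perfect complexes, then the even parts of their rigid cohomology are isomorphic, and so are the
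odd parts.
\end{coro}
\begin{proof}
The cyclotomic $THH(k)$-module $THH(Z)$, and hence also $\TTP(Z)$, depends only on the category of perfect complexes on $Z$. Apply \ref{rigid}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ammn} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, {\it On the Beilinson fiber square}, Duke Math. J. {\bf 171} (2022), 3707--3806.

\bibitem{ber} P. Berthelot, {\it Finitude et puret\'e cohomologique en cohomologie rigide}, Invent. Math. {\bf 128} (1997), 329--377.

\bibitem{bo} P. Berthelot, A. Ogus, {\it $F$-isocrystals and de Rham cohomology I}, Invent. Math. {\bf 72} (1983), 159--199.

\bibitem{bms} B. Bhatt, M. Morrow, P. Scholze, {\it Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES {\bf 129} (2019), 199--310.

\bibitem{ccmt} G. Corti\~nas, J. Cuntz, R. Meyer, G. Tamme, {\it Nonarchimedean bornologies, cyclic homology and rigid cohomology}, Doc. Math. {\bf 23} (2018), 1197--1245.

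\bibitem{cmm} G. Corti\~nas, R. Meyer, D. Mukherjee, {\it Non-Archimedean analytic cyclic homology}, Doc. Math. {\bf 25} (2020), 1353--1419.

\bibitem{cv} G. Corti\~nas, C. Valqui, {\it Excision in bivariant periodic cyclic cohomology: a categorical approach}, K-Theory {\bf 30} (2003), 167--201.

\bibitem{cq2} J. Cuntz, D. Quillen, {\it Cyclic homology and nonsingularity}, J. Amer. Math. Soc. {\bf 8} (1995), 373--442.

\bibitem{cq} J. Cuntz, D. Quillen, {\it Excision in bivariant periodic cyclic cohomology}, Invent. Math. {\bf 127} (1997), 67--98.

\bibitem{dr} S. Devalapurkar, A. Raksit, {\it $THH(\Z)$ and the image of $J$}, preprint, 2025.

\bibitem{gh} T. Geisser, L. Hesselholt, {\it On the relative and birelative algebraic $K$-theory of rings of finite characteristic}, J. Amer. Math. Soc. {\bf 24} (2011), 29--49.

\bibitem{goo} T. Goodwillie, {\it Cyclic homology, derivations, and the free loopspace}, Topology {\bf 24} (1985), 187--215.

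\bibitem{axes} L. Hesselholt, {\it On the $K$-theory of the coordinate axes in the plane}, Nagoya Math. J. {\bf 185} (2007), 93--109.

\bibitem{hes} L. Hesselholt, {\it Topological Hochschild homology and the Hasse--Weil zeta function}, Contemp. Math. {\bf 708} (2018), 157--180.

\bibitem{hor} R. Horiuchi, {\it The non-nil-invariance of $TP$}, preprint, 2017.

\bibitem{kal} D. Kaledin, {\it Co-periodic cyclic homology}, Adv. Math. {\bf 334} (2018), 81--150.

\bibitem{kon} A. Konovalov, {\it Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

\bibitem{kmn} A. Krause, J. McCandless, T. Nikolaus, {\it Polygonic spectra and $TR$ with coefficients}, preprint, 2023.

\bibitem{lt} M. Land, G. Tamme, {\it On the $K$-theory of pullbacks}, Ann. of Math. {\bf 190} (2019), 877--930.

\bibitem{mat} A. Mathew, {\it Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. {\bf 24} (2020), 2675--2708.

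\bibitem{mm} R. Meyer, D. Mukherjee, {\it Analytic cyclic homology in positive characteristic}, arXiv:2109.01470.

\bibitem{ns} T. Nikolaus, P. Scholze, {\it On topological cyclic homology}, Acta Math. {\bf 221} (2018), 203--409.

\bibitem{ogus} A. Ogus, {\it The convergent topos in characteristic $p$}, The Grothendieck Festschrift III, Progr. Math. {\bf 88}, Birkh\"auser, 1990, 133--162.

\bibitem{pv} A. Petrov, V. Vologodsky, {\it On the periodic topological cyclic homology of a DG category in characteristic $p$}, preprint, 2019.

\end{thebibliography}

\end{document}
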